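\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\title{A Universal Law for the Subregion Complexity\\ of Nonlocal Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holographic nonlocal field theories share a volume law for entanglement entropy. Balusu, Katoch, Parihar and Roy asked whether complexity has an analogue, and found no common scaling in their study of the full state and of strips. We show that subregion volume complexity obeys a universal law. Well below the scale of nonlocality, the complexity of a region of any shape is proportional to its \emph{torsional rigidity}, and to the amount by which its entropy falls short of the volume law. We prove this for the globally minimal surface, in a class of backgrounds that includes the dipole deformed and noncommutative $\mathcal N=4$ SYM theories. For the dipole theory we also obtain the leading divergence for general shapes of any size. For the isotropic noncommutative theory we solve the open problem of the ball. Its phase transition is continuous, occurs at radius $\sqrt{2/5}\,a^2/\epsilon$, and gives the complexity a singularity with exponent $(9+4\sqrt2)/7$.
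\end{abstract}

\section{Introduction and Summary}

Gauge-gravity duality turns questions about quantum information in strongly coupled field theories into geometry. The entanglement entropy of a region $A$ is given by the area of its Ryu-Takayanagi (RT) surface \cite{RT}. The complexity of a state is conjectured to be the volume of a maximal slice \cite{Susskind}. The subregion complexity is the part of this volume lying between $A$ and its RT surface \cite{Alishahiha}.

These probes are especially useful for nonlocal theories, whose duals are not asymptotically AdS. Barb\'on and Fuertes \cite{BF} and Karczmarek and Rabideau \cite{KR} found that the area law is replaced by a volume law below the scale of nonlocality; see also \cite{FKK,ST}. This happens in little string theory, in dipole deformed SYM (DDSYM) and in noncommutative SYM (NCSYM).

The corresponding question for complexity was taken up in \cite{BKPR}, following \cite{Couch,CKR}. That paper found different UV divergences in different theories and concluded against universality. Its subregion results concern strips. It derived a cubic dependence on the width of a narrow strip in DDSYM and observed the same dependence numerically in anisotropic NCSYM. The isotropic NCSYM was left open because the numerical solution for a ball was unreliable. Nakajima \cite{Nakajima} has since studied the cutoff independent part of the strip complexity in anisotropic NCSYM, including finite temperature. We know of no result on the subregion complexity of other shapes in these theories.

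The purpose of this paper is to treat arbitrary shapes, which is where the universality appears. Sec.~\ref{sec:law} states and proves the general law. Secs.~\ref{sec:dip}, \ref{sec:aniso} and \ref{sec:iso} deal with the three theories in turn. Our findings are as follows.

\begin{itemize}
\item \textbf{Universal law.} Let $k$ directions be nonlocal on a length $\Lambda$ much larger than $A$. Then
\begin{equation}\label{main}
\C_A\simeq\frac{\sigma_b}{GK_b}\,\frac{T_k(A)}{\Lambda^2}\simeq\frac{8}{K_b}\,(S_{\rm vol}-S_A),\qquad T_k(A)=\int_A w .
\end{equation}
Here $w$ solves $-\nabla_\parallel^2w=1$ along the nonlocal directions and vanishes on $\partial A$. The constants $\sigma_b$ and $K_b$ are the area density and mean curvature of the cutoff surface, and $S_{\rm vol}$ is the volume law entropy. In three spatial dimensions $\C_A$ therefore scales as the fifth power of the size. The power of the cutoff varies between theories only through $\sigma_b$, $K_b$ and $\Lambda$.

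\item \textbf{DDSYM case.} For regions of any size, the leading divergences of entropy and complexity are explicit integrals over the chords of $A$ along the dipole direction.

\item \textbf{Anisotropic NCSYM case.} The complexity of every fixed region diverges as $1/\epsilon$. This replaces the $1/\epsilon^3$ volume term found for strips in the strongly noncommutative regime in \cite{BKPR,Nakajima}, which comes from a surface that is not minimal.

\item \textbf{Isotropic NCSYM case.} At fixed volume the ball has the largest leading complexity. For balls of size comparable to $\Lambda$ we determine the minimal surface, the critical radius and the critical exponents.
\end{itemize}

Several ingredients are borrowed. That a nearly flat soap film solves the torsion problem is Prandtl's membrane analogy \cite{Prandtl}, and extremal surfaces of small regions were expanded about a cutoff surface in \cite{NRS}. Such an expansion does not identify the minimal surface, since competing extremal surfaces exist. We settle this with flows in the spirit of bit threads \cite{FH}, modified to have a prescribed divergence so that they also control the enclosed volume. Sec.~\ref{sec:iso} uses the classical foliations associated with minimal cones \cite{BDG,Lawson,HS}.

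Sec.~\ref{sec:disc} discusses the scope of the results. Two technical steps are placed in the appendices.

\medskip
\noindent\textbf{Note}: The AdS radius is one, $G$ is the five dimensional Newton constant, and the radial cutoff is $u_b=1/\epsilon$. We work in classical supergravity with the area and volume prescriptions of \cite{BKPR}.

\section{Subregion volume complexity in nonlocal backgrounds}\label{sec:law}

\subsection{The variational problem}

For DDSYM \cite{Bergman} and anisotropic NCSYM \cite{HI,MR}, the noncompact part of a constant time slice has string frame metric and dilaton
\begin{equation}
ds^2=u^2\big(f\,dx_\parallel^2+dx_\perp^2\big)+\frac{du^2}{u^2},\qquad e^{2(\phi-\phi_0)}=f .
\end{equation}
In DDSYM there is $k=1$ coordinate $x_\parallel$, $f=(1+a^2u^2)^{-1}$, and the internal volume is $\pi^3\sqrt f$. In anisotropic NCSYM, $k=2$, $f=(1+a^4u^4)^{-1}$, and the internal volume is $\pi^3$. Surfaces wrap the internal space, and areas and volumes are weighted by $e^{-2(\phi-\phi_0)}$. For isotropic NCSYM \cite{MR}, where $k=3$, we use the five dimensional Einstein frame slice of \cite{BKPR},
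\begin{equation}\label{isometric}
ds^2=u^2\Phi^{2/3}\,d\vec x^{\,2}+\Phi^{8/3}\frac{du^2}{u^2},\qquad \Phi=(1+a^4u^4)^{1/2}.
\end{equation}

Each metric has the form $dr^2+h_{ij}(r)dx^idx^j$. Let $\sigma$ be the weighted area of a surface of constant $r$ per unit coordinate volume, so that the volume element is $\sigma\,dr\,d^3x$. We have $\sigma=u^3$ in the first two cases and $\sigma=u^3\Phi$ in the third. Define
\begin{equation}
s=\frac{\sigma}{\sigma_b}\in(0,1],\qquad K=\frac{d\ln\sigma}{dr},\qquad M^{ij}=\frac{h^{ij}}{K^2},
\end{equation}
where the subscript $b$ denotes the value at the cutoff. The eigenvalues of $M_b$ are squared lengths in the field theory.

Since $ds=sK\,dr$, a graph $s(x)$ has area $\sigma_b\int d^3x\sqrt{s^2+\nabla s\cdot M\nabla s}$. We do not assume that the RT surface is a graph. Let $E\subset\R^3\times(0,1)$ be any bounded set of locally finite perimeter, with indicator function $\chi_E$. Let $n=(n_x,n_s)$ and $d\Sigma$ be the Euclidean outward normal and surface element of $\partial E$ in the coordinates $(x,s)$. Put
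\begin{equation}\label{F}
F(E)=\int_{\partial E\cap\{0<s<1\}}\sqrt{s^2n_s^2+n_x\cdot Mn_x}\;d\Sigma+\int d^3x\,|\chi_E(x,1)-\chi_A(x)| .
\end{equation}
The second term is the area of any part of the surface that runs along the cutoff. A minimizer $E$ is the entanglement wedge on the slice, and
\begin{equation}
S_A=\frac{\sigma_b}{4G}F(E),\qquad \C_A=\frac{\sigma_b}{GK_b}V,\qquad V=\int_E\frac{K_b}{K}\,d^3x\,ds .
\end{equation}
The empty set gives the volume law $S_{\rm vol}=\sigma_b|A|/4G$. We write $D=|A|-\min F$ for the deficit from it.

We need only two properties of the background:
\begin{equation}\label{H}
s^2M_b\le M(s)\le s^{-2}M_b,\qquad s\le K_b/K(s)\le1 .
\end{equation}
In the first two theories $K=3$, and $M$ is diagonal with entries $1/(9u^2f)$ and $1/(9u^2)$. These are sums of positive multiples of $s^0$ and $s^{\pm2/3}$, so \eqref{H} holds. In the isotropic theory put $q=a^4u^4$ and $m=d\ln\sigma/d\ln u=(3+5q)/(1+q)$. Then $K=m\Phi^{-4/3}$ and $M=\Phi^2/(mu)^2$, so
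\begin{align}
\frac{d\ln M}{d\ln u}&=\frac{4q}{1+q}-2-\frac{16q}{(1+q)(3+5q)}\in[-4,2],\nonumber\\
-\frac{d\ln K}{d\ln u}&=\frac{8q}{1+q}\Big(\frac13-\frac1{3+5q}\Big)\in\Big[0,\frac83\Big].
\end{align}
Dividing by $m\ge3$ and integrating gives \eqref{H}.

\subsection{The torsion law}

For a vector $X$ write $\|X\|^2=X\cdot M_b^{-1}X$. The torsion function and torsional rigidity of $A$ in this metric are defined by
\begin{equation}
-\nabla\cdot(M_b\nabla w)=1\ \text{ in }A,\qquad w|_{\partial A}=0,\qquad T=\int_Aw=\int_A\nabla w\cdot M_b\nabla w .
\end{equation}
We also write $T_k(A)$ for the integral over $x_\perp$ of the Euclidean torsional rigidities of the $k$ dimensional slices of $A$ at fixed $x_\perp$. This is the quantity in \eqref{main}.

\begin{theorem}\label{thm:law}
Assume \eqref{H}, and let $E$ be any minimizer of \eqref{F}.

(a) Let $A$ be bounded and convex. Suppose that it fits between two parallel planes a distance $2\delta$ apart in the metric $M_b^{-1}$, with $\delta\le1/20$. Then
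\begin{equation}
|V/T-1|\le17\,\delta,\qquad |2D/T-1|\le250\,\delta^2 .
\end{equation}

(b) Let $A$ be any bounded open set with Lipschitz boundary. Let $M_b$ equal $\Lambda^2$ on the $k$ directions $x_\parallel$ and $\Lambda_\perp^2$ on the others. As $\Lambda\to\infty$ and $\Lambda_\perp/\Lambda\to0$,
\begin{equation}
\Lambda^2V\to T_k(A),\qquad 2\Lambda^2D\to T_k(A).
\end{equation}
\end{theorem}

Part (b) is the precise form of \eqref{main}. Because the problem is covariant under rescaling $x$, it applies equally when $A$ shrinks at fixed $\Lambda$. For $\epsilon\ll a$ we have $\Lambda_\perp=\epsilon/3$, and the remaining data are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Theory & $k$ & $\sigma_b$ & $K_b$ & $\Lambda$ & $G\,\C_A$\\ \hline
DDSYM & 1 & $\epsilon^{-3}$ & 3 & $a/3$ & $3a^{-2}\epsilon^{-3}\,T_1$\\ \hline
Anisotropic NCSYM & 2 & $\epsilon^{-3}$ & 3 & $a^2/3\epsilon$ & $3a^{-4}\epsilon^{-1}\,T_2$\\ \hline
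Isotropic NCSYM & 3 & $a^2\epsilon^{-5}$ & $5(\epsilon/a)^{8/3}$ & $a^2/5\epsilon$ & $5a^{2/3}\epsilon^{-17/3}\,T_3$\\ \hline
\end{tabular}
\end{center}
For example, a ball of radius $R$ has $w=(R^2-|x|^2)/2k$, so $T_k=4\pi R^5/15k$.

\subsection{Flows with a prescribed divergence}

\begin{lemma}\label{lem:hull}
Every minimizer lies in $\Omega\times(0,1)$, where $\Omega$ is the convex hull of $A$.
\end{lemma}

\begin{proof}
Let $H=\{e\cdot x<c\}$ contain $A$. The horizontal field $Me/\sqrt{e\cdot Me}$ has no divergence. Its flux density through any surface is at most the area density in \eqref{F}, with equality only where $n$ points along $e$. Apply the divergence theorem to $E\setminus H$. The flat face created by cutting $E$ along $\partial H$ has no more area than the part of $\partial E$ that is removed. Equality would make $\chi_E$ independent of the directions transverse to $e$ outside $H$. For bounded $E$ this forces $E\setminus H$ to be empty.
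\end{proof}

The same cutting argument confines minimizing sequences. Minimizers therefore exist by the compactness and lower semicontinuity theorems for perimeter \cite{AFP}.

\begin{lemma}\label{lem:flow}
Let $(X,-Y)$ be a field on a neighbourhood of $\overline\Omega$, for $0<s\le1$, with bounded divergence and $Y^2+\|X\|^2\le s^2$. For $E\subset\Omega\times(0,1)$,
\begin{equation}\label{flow}
F(E)\ge\int_AY(x,1)\,d^3x+\int_E(\nabla\cdot X-\partial_sY)\,d^3x\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{H}, $Y^2/s^2+X\cdot M^{-1}X\le1$. By the Cauchy-Schwarz inequality, the first term of \eqref{F} is at least the outward flux through $\partial E\cap\{0<s<1\}$. No flux crosses $s=0$, so this flux equals $\int_E(\nabla\cdot X-\partial_sY)+\int\chi_E(x,1)Y(x,1)$. The second term of \eqref{F} is at least $\int(\chi_A-\chi_E)Y(x,1)$. Adding the two gives \eqref{flow}.
\end{proof}

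We may allow $Y$ to jump as a function of $x$, since mollifying in $x$ preserves the norm constraint.

The flows we use have the form
\begin{equation}\label{ansatz}
X=s\,p(x,s),\qquad Y=Y_0(s)\sqrt{1-\|p\|^2},\qquad Y_0=s-2s(1-s)^2 .
\end{equation}
They satisfy the constraint because $|Y_0|\le s$. For a parameter $t\in[-1,1]$ we choose $p$ with $\nabla\cdot p=7+t-6s$. Since $Y_0'=-1+8s-6s^2$,
\begin{align}
\nabla\cdot X-\partial_sY&=(1-s)+ts+\mathcal E,\label{div}\\
\mathcal E&=Y_0'\Big(1-\sqrt{1-\|p\|^2}\Big)+\frac{Y_0\,\partial_s\|p\|^2}{2\sqrt{1-\|p\|^2}} .\label{err}
\end{align}
The error $\mathcal E$ is quadratic in $p$. Define
\begin{equation}
V_0=\int_E(1-s),\qquad V_1=\int_Es,\qquad |E|=V_0+V_1 .
\end{equation}
By \eqref{H}, $V_1\le V\le V_0+V_1$. Hence
\begin{equation}\label{tV}
tV\le V_0+tV_1\qquad\text{for all }t\in[-1,1].
\end{equation}
Positive $t$ will bound $V$ from above and negative $t$ will bound it from below.

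\subsection{Convex regions}

We now prove Theorem~\ref{thm:law}(a). First we bound the torsion function, working in linear coordinates in which $M_b=1$. Comparison with the torsion function of the enclosing slab gives $w\le\delta^2/2$. Let $\{x_1=0\}$ be a supporting plane of $A\subset\{x_1>0\}$. Comparison with $\delta x_1-x_1^2/2$ on $A\cap\{x_1<\delta\}$ gives $w\le\delta\,{\rm dist}(x,\partial A)$. The difference $w(x+h)-w(x)$ is harmonic on $A\cap(A-h)$ and is at most $\delta|h|$ on the boundary of that set. Thus, in any linear coordinates, the field $\xi=-M_b\nabla w$ satisfies
\begin{equation}
\nabla\cdot\xi=1,\qquad\|\xi\|\le\delta,\qquad\int_A\|\xi\|^2=T .
\end{equation}

\textbf{Upper bound on the area.} Use the trial surface $s=1-w$. By \eqref{H}, and since $s^{-3}\le1+2\delta^2$ on it,
\begin{equation}\label{upper}
\min F\le\int_A\Big(s+\frac{\|\xi\|^2}{2s^3}\Big)\le|A|-\frac T2+\delta^2T .
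\end{equation}

\textbf{Lower bound on the area.} Take $p=(7+t-6s)\xi$ in \eqref{ansatz}. To have a field defined on a neighbourhood of $\overline A$, use a slightly dilated copy of $A$ and then remove the dilation.

We have $\|p\|\le8\delta\le2/5$, so $\sqrt{1-\|p\|^2}\ge0.9$. As $Y_0'\ge-1$, the first term of \eqref{err} is at least $-64\delta^2/1.9$. As $Y_0(7+t-6s)\le s(8-6s)\le8/3$, the second is at least $-16\delta^2/0.9$. Hence $\mathcal E\ge-60\delta^2$.

At the cutoff $Y=\sqrt{1-(1+t)^2\|\xi\|^2}$. Using $\sqrt{1-y}\ge1-y(1+y)/2$, Lemma~\ref{lem:flow} gives
\begin{equation}\label{lower}
F(E)\ge|A|-\tfrac12(1+t)^2(1+4\delta^2)\,T+V_0+tV_1-60\delta^2|E| .
\end{equation}

\textbf{The volume.} Combining \eqref{upper} and \eqref{lower},
\begin{equation}
V_0+tV_1\le\big(t+\tfrac12t^2+9\delta^2\big)T+60\delta^2|E| .
\end{equation}
At $t=1$ this gives $|E|\le2T$. Substituting back and using \eqref{tV},
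\begin{equation}
t\,(V-T)\le\big(\tfrac12t^2+129\delta^2\big)T .
\end{equation}
The choices $t=\pm16\delta$ give $|V-T|\le17\delta T$. Finally, \eqref{upper} and \eqref{lower} at $t=0$ give $-\delta^2T\le D-T/2\le122\delta^2T$. This proves (a).

\subsection{General regions}

If $A$ is not convex, the wedge could spread under its holes and gaps, and the flow must be defined there too. Fix $\gamma>0$. Appendix~\ref{app:approx} provides a function $0\le\varphi\in C_c^\infty(A)$ and a smooth field $\xi$ on $\R^3$, with components only along $x_\parallel$, such that
\begin{equation}\label{approx}
\int\big(2\varphi-|\nabla_\parallel\varphi|^2\big)\ge T_k-\gamma,\qquad\nabla\cdot\xi=1\text{ on }A,\qquad\int_A|\xi|^2\le T_k+\gamma .
\end{equation}
Neither depends on $\Lambda$. The trial surface $s=1-\varphi/\Lambda^2$ gives
\begin{equation}\label{upperb}
\min F\le|A|-\frac{T_k-\gamma}{2\Lambda^2}+o(\Lambda^{-2}).
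\end{equation}

For the lower bound, put $B=\sup_\Omega|\nabla\cdot\xi-1|$ and $\eta=1/(4+3B)$. Let $\omega(s)=\max\{0,1-(1-s)/\eta\}$, and let $\xi_0=(x_1,0,0)$, where $x_1$ is a nonlocal direction. Choose
\begin{equation}
p=(7+t-6s)\big[\omega\,\xi+(1-\omega)\,\xi_0\big].
\end{equation}
Both $\|p\|$ and $\|\partial_sp\|$ are $O(\Lambda^{-1})$ on $\Omega$, so $\mathcal E=O(\Lambda^{-2})$.

Over $A$ we use \eqref{ansatz}, and \eqref{div} holds as before. Outside $A$, $\nabla\cdot X$ can fall short of $s(7+t-6s)$ by at most $3B\omega$. There we replace $Y_0$ by
\begin{equation}
Y_0-3B\int_0^s\omega(s')\,ds',
\end{equation}
which compensates the shortfall up to $O(\Lambda^{-2})$. The subtracted term is at most $1/2$. It is supported in $s\ge3/4$, where $Y_0>1/2$, so the norm constraint still holds. Lemma~\ref{lem:flow} now gives
\begin{equation}\label{lowerb}
F(E)\ge|A|-\frac{(1+t)^2(T_k+\gamma)}{2\Lambda^2}-O(\Lambda^{-4})+V_0+tV_1-O(\Lambda^{-2})\,|E| .
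\end{equation}

Comparing \eqref{upperb} with \eqref{lowerb} at $t=1$ shows that $|E|=O(\Lambda^{-2})$. The last term of \eqref{lowerb} is therefore $O(\Lambda^{-4})$. Let $\Lambda\to\infty$ and then $\gamma\to0$. At $t=0$ we obtain $2\Lambda^2D\to T_k$. For general $t$, using \eqref{tV},
\begin{equation}
\limsup\;t\,(\Lambda^2V-T_k)\le\tfrac12t^2\,T_k .
\end{equation}
Dividing by $|t|$ and letting $t\to0$ from both sides proves (b).\qed

\section{Dipole Deformed SYM theory}\label{sec:dip}

In DDSYM the length $\Lambda=a/3$ stays finite as $\epsilon\to0$, and we can treat regions of any size. For a length $l$ define
\begin{equation}\label{fg}
\theta=\min\Big\{\frac l{2\Lambda},\frac\pi2\Big\},\qquad
\mathsf f(l)=2\Lambda\sin\theta,\qquad
\mathsf g(l)=l-2\Lambda\cos\theta\,{\rm artanh}(\sin\theta),
\end{equation}
with $\mathsf g=l$ when $\theta=\pi/2$. These are the strip entropy of \cite{KR} and the strip complexity of \cite{BKPR}, up to normalization. We show that they determine the answer for general shapes.

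Let $I$ be a finite union of intervals with endpoints $x_1<\dots<x_{2m}$. Define $\mathsf f(I)$ as the minimum of $\sum\mathsf f(x_j-x_i)$ over noncrossing pairings $i<j$ of the endpoints. For a minimizing pairing put $\mathsf g(I)=\sum(-1)^{i+1}\mathsf g(x_j-x_i)$.

\begin{theorem}\label{thm:dip}
Let $A$ be bounded and open. Suppose almost every line along the dipole direction meets $A$ in a finite union of intervals $I(x_\perp)$. Then
\begin{equation}\label{chord}
\lim_{\epsilon\to0}\epsilon^3S_A=\frac1{4G}\int d^2x_\perp\,\mathsf f\big(I(x_\perp)\big),\qquad
\lim_{\epsilon\to0}\epsilon^3\C_A=\frac1{3G}\int d^2x_\perp\,\mathsf g\big(I(x_\perp)\big).
\end{equation}
The second formula requires that, on almost every line, all minimizing pairings give the same $\mathsf g$. This is automatic for convex $A$.
\end{theorem}

\begin{proof}
Here $M={\rm diag}(\Lambda^2,0,0)+\epsilon^2s^{-2/3}/9$. Let $F_0\le F$ be the functional with the second term dropped. It is an integral over $x_\perp$ of independent problems on the sections of $E$, each with line element
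\begin{equation}
s^2dx^2+\Lambda^2ds^2=\Lambda^2\big(ds^2+s^2\,d(x/\Lambda)^2\big).
\end{equation}
This is a flat disc in polar coordinates with an unwrapped angle, locally the geometry used for flat space holography in \cite{LT}.

A minimizer therefore consists of noncrossing shortest paths joining the endpoints of $I$. For $l<\pi\Lambda$ the shortest path is the chord $s=\cos\theta/\cos(x/\Lambda)$. Otherwise it is a pair of radii. Its length is $\mathsf f(l)$, and $\int(1-s)\,dx=\mathsf g(l)$. Nested paths bound the wedge alternately from below and from above, which gives the signs in $\mathsf g(I)$. It follows that $\min F\ge\int\mathsf f(I)$.

For the converse, first let $A$ be a finite union of coordinate boxes. The union $E'$ of the minimizers on each line is then piecewise constant in $x_\perp$. Since $s^{-1/3}$ is integrable over $\partial E'$, we have $F(E')\le\int\mathsf f(I)+O(\epsilon)$. By the form of the second term of \eqref{F}, both $\min F$ and $\int\mathsf f(I)$ change by at most $\int|\chi_A-\chi_{A'}|$ when $A$ is replaced by $A'$. Approximating $A$ by unions of boxes proves the first formula.

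On each line, the excess of the section of $E$ over the minimum $\mathsf f(I)$ is nonnegative. We have just shown that its integral tends to zero. Every sequence $\epsilon\to0$ thus has a subsequence along which almost every section is a minimizing sequence. By compactness and lower semicontinuity, its limit points are minimizers, so its coordinate area tends to $\mathsf g(I)$. Lemma~\ref{lem:hull} and dominated convergence give $V=|E|\to\int\mathsf g(I)$.
\end{proof}

For short chords $\mathsf g(l)\simeq l^3/12\Lambda^2$. This reproduces Theorem~\ref{thm:law}, because an interval has torsional rigidity $l^3/12$. The cubic law of \cite{BKPR} is thus the one dimensional case of \eqref{main}.

For a ball of radius $R$, \eqref{chord} becomes
\begin{equation}
\C_A\simeq\frac1{3G\epsilon^3}\bigg[\frac{4\pi R^3}3-4\pi\Lambda^3\int_0^{\min\{R/\Lambda,\,\pi/2\}}\theta\cos\theta\,{\rm artanh}(\sin\theta)\,d\theta\bigg].
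\end{equation}
For $R\ge\pi a/6$, integration by parts turns the integral into
\[
\int_0^{\pi/2}\Big(\frac\pi2\tan\frac y2+y\cot y-1\Big)dy=\pi\ln2-\frac\pi2 .
\]
The leading divergence is then the volume term minus a constant, with no area term.

\section{Noncommutative SYM theory: Anisotropic case}\label{sec:aniso}

Here $\Lambda=a^2/3\epsilon$ diverges as the cutoff is removed, reflecting UV/IR mixing. Theorem~\ref{thm:law}(b) applies to every fixed Lipschitz region. If $z$ is the commuting direction and $A_z$ is the planar slice at height $z$, then
\begin{equation}\label{anisolaw}
\lim_{\epsilon\to0}\epsilon\,\C_A=\frac3{Ga^4}\int dz\;T_2(A_z)\le\frac3{8\pi Ga^4}\int dz\,|A_z|^2 .
\end{equation}
The last step is Saint-Venant's inequality, which states that the ball maximizes torsional rigidity at fixed volume in any dimension \cite{Talenti}. Equality holds when the slices are discs. For a ball, $\C_A\simeq2\pi R^5/(5Ga^4\epsilon)$.

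Now take a box $l\times W\times W$ whose short side is along a noncommutative direction. The estimate in Theorem~\ref{thm:law}(a) is uniform in $W$, so for $\epsilon\ll a$ and $l\ll\Lambda$,
\begin{equation}\label{strip}
\lim_{W\to\infty}\frac{\C_A}{W^2}\simeq\frac{l^3}{4Ga^4\epsilon}.
\end{equation}
This derives the cubic behaviour seen numerically in \cite{BKPR} and fixes its coefficient.

The analytic formulae for the strongly noncommutative regime in \cite{BKPR,Nakajima} instead have a leading term proportional to $W^2l/\epsilon^3$. They use the extremal surface with turning point $u_*\propto l/a^2$. That surface lies on the middle of the three branches in \cite{KR}, and it is not minimal.

The volume term does return for regions much larger than $\Lambda$. Let $A$ be convex. The flow $X=0$, $Y=s$ gives $F(E)\ge|A|-|E|$. The trial set $A\times(0,1)$ gives $\min F\le\frac32\Lambda|\partial A|$, because $M\le s^{-2/3}\Lambda^2$. With Lemma~\ref{lem:hull},
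\begin{equation}
|A|-\tfrac32\Lambda|\partial A|\le3G\epsilon^3\,\C_A\le|A| .
\end{equation}
The same bound holds in DDSYM. In both cases $\Lambda^2$ here denotes the largest eigenvalue of $M_b$.

\section{Noncommutative SYM theory: Isotropic case}\label{sec:iso}

For a fixed region, Theorem~\ref{thm:law} and Saint-Venant's inequality give
\begin{equation}
\lim_{\epsilon\to0}\epsilon^{17/3}\,\C_A=\frac{5a^{2/3}}{G}\,T_3(A)\le\frac{4\pi a^{2/3}}{9G}\Big(\frac{3|A|}{4\pi}\Big)^{5/3},
\end{equation}
with equality for the ball. We now follow the ball up to and beyond the scale of nonlocality.

\subsection{The ball at the scale of nonlocality}

Put $\zeta=u/u_b$, measure $x$ in units of $a^2/\epsilon$, and write $\rho=|x|$ and $\kappa=(\epsilon/a)^4$. Up to constant factors, the area and volume elements of \eqref{isometric} are
\begin{equation}\label{kappa}
\zeta^5\sqrt{1+\kappa\zeta^{-4}}\,\sqrt{n_\zeta^2+(1+\kappa\zeta^{-4})|n_x|^2}\;d\Sigma,
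\qquad\zeta^2(\zeta^4+\kappa)^{7/6}\,d^3x\,d\zeta .
\end{equation}
The complexity density of the full state is asymptotically\footnote{The integral $\int u^2\Phi^{7/3}du$ is the one in \cite{BKPR}. The exponent $37/3$ quoted there corresponds to the integrand $u^2(1+a^4u^4)^{7/3}$, whereas $\Phi^{7/3}=(1+a^4u^4)^{7/6}$.}
\[
c_0=\frac{3a^{14/3}}{23\,G\,\epsilon^{23/3}} .
\]
At $\kappa=0$ the area element is $\zeta^5d\Sigma$. This is the area element of an $SO(6)$ invariant hypersurface in flat $\R^3\times\R^6$, with $\zeta$ the radius in $\R^6$.

\begin{theorem}\label{thm:ball}
Let $A$ be a ball of radius $\hat R\,a^2/\epsilon$, and let $\epsilon/a\to0$ at fixed $\hat R$. Put $R_c=\sqrt{2/5}$ and $\Delta=\hat R-R_c$.

(a) The wedge converges in volume to a unique limit. For $\Delta<0$ its boundary closes smoothly at a point $\zeta_*>0$. For $\Delta=0$ its boundary is the cone $\rho=R_c\zeta$. For $\Delta>0$ its boundary reaches $\zeta=0$ at a radius $\rho_*>0$. As $\Delta\to0$, both $\zeta_*$ and $\rho_*$ are asymptotic to nonzero multiples of
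\begin{equation}
|\Delta|^{1/(4-\sqrt2)} .
\end{equation}

(b) The function $c(\hat R)=\lim\C_A/(c_0|A|)$ is analytic for $\Delta\ne0$. Near $\Delta=0$,
\begin{equation}\label{crit}
c=\frac{23}{32}+c_1\Delta+c_2\Delta^2+B_\pm|\Delta|^{\nu}+O(|\Delta|^3),\qquad\nu=\frac{9+4\sqrt2}7\approx2.09 .
\end{equation}
The subscript on $B_\pm$ is the sign of $\Delta$, the constants $c_1,c_2$ are the same on both sides, and $B_+\ne0$. The function $c$ is twice continuously differentiable, and its third derivative diverges as $\Delta\to0^+$.
\end{theorem}

The cone in (a) is Lawson's cone over $S^2\times S^5$. The existence of a minimal foliation around it is classical \cite{BDG,Lawson,HS}, and has been treated by phase plane methods in \cite{Mazet,MY}. We give a direct argument because we also need the rate at which the leaves approach the cone.

\subsection{The minimal surface}

The profile $\zeta(\rho)$ extremizes $\int\rho^2\zeta^5\sqrt{1+\zeta'^2}\,d\rho$, so
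\begin{equation}
\zeta''=(1+\zeta'^2)\Big(\frac5\zeta-\frac{2\zeta'}\rho\Big).
\end{equation}
Introduce the scale invariant variables $z=2\zeta^2/5\rho^2$ and $v=2\zeta\zeta'/5\rho$. With a dot denoting $d/d\ln\rho$,
\begin{equation}\label{sys}
\dot z=2(v-z),\qquad\dot v=2-3v+\frac{v^2(6-5v)}z .
\end{equation}
The cone is the fixed point $z=v=1$. The linearization there is $\left(\begin{smallmatrix}-2&2\\-1&-6\end{smallmatrix}\right)$, with eigenvalues $-\lambda_1,-\lambda_2$ and eigendirections
\begin{equation}
\lambda_{1,2}=4\mp\sqrt2,\qquad\frac{dv}{dz}=-1\pm\frac1{\sqrt2} .
\end{equation}

Consider the two regions
\[
U_1=\{z>1,\ 1/z<v<1\},\qquad U_2=\{0<z<1,\ 1<v<1/z\}.
\]
On their boundaries, \eqref{sys} gives
\begin{equation}
\dot v\,\big|_{v=1}=\frac{1-z}z,\qquad
\frac{d(vz)}{d\ln\rho}\bigg|_{vz=1}=\frac{(z-1)(2z^3-3z^2-3z+5)}{z^3}.
\end{equation}
The minimum of the cubic on $z\ge0$ is $3-\frac32\sqrt3>0$. So no trajectory can leave $U_1$ or $U_2$.

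The two solutions regular at the axes are $\zeta=1+\frac56\rho^2+\dots$ and $\rho=1+\frac16\zeta^2+\dots$. They start at $(z,v)=(\infty,\frac23)$ and $(0,\frac65)$, and so lie in $U_1$ and $U_2$ respectively. In each region $\dot z$ has a fixed sign, so $z$ tends monotonically to $1$ and the trajectory tends to the fixed point. The slope of approach lies in $[-1,0]$, which excludes the fast eigendirection. Hence
\begin{equation}\label{rate}
z-1\sim{\rm const}\cdot\rho^{-\lambda_1},\qquad{\rm const}\ne0 .
\end{equation}

Since $z$ is monotone, the dilates of these two surfaces, together with the cone, foliate the half space $\zeta>0$. Since $v>0$, each leaf that enters $\zeta<1$ meets $\zeta=1$ in exactly one sphere. Its radius is $\hat R=R_cz^{-1/2}$, and every $\hat R>0$ occurs exactly once. Let $E_0$ be the region enclosed by the corresponding leaf.

The unit normal of the foliation, multiplied by $\zeta^5$, is continuous and has no divergence, because the leaves are extremal. The argument of Lemma~\ref{lem:flow} shows that $E_0$ minimizes the $\kappa=0$ area among all competitors, symmetric or not. The normal is not vertical at the cutoff except on the axis. Equality therefore forces a competitor to have trace $A$ at the cutoff, and to have the normal of the foliation. Its indicator function is then constant along leaves, and it equals $E_0$.

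It remains to restore $\kappa$. The area element in \eqref{kappa} lies between $\zeta^5d\Sigma$ and $(\zeta^5+\kappa\zeta)\,d\Sigma$. The minimizers at finite $\kappa$ thus have $\kappa=0$ area within $O(\kappa)$ of the minimum. By Lemma~\ref{lem:hull}, compactness and uniqueness, they converge to $E_0$.

Finally, $\zeta_*$ or $\rho_*$ is the dilation factor that brings the point with $\rho/\zeta=\hat R$ on the reference leaf to $\zeta=1$. By \eqref{rate}, this factor is asymptotically proportional to $|\Delta|^{1/\lambda_1}$. This proves (a).

\subsection{Subregion volume complexity}

The volume weight in \eqref{kappa} tends uniformly to $\zeta^{20/3}$. Along a leaf define the scale invariant quantity
\begin{equation}
j=\zeta^{-32/3}\int^\zeta\rho^3\,\tilde\zeta^{20/3}\,d\tilde\zeta,
\end{equation}
where the integral starts at the bottom of the leaf. Then
\begin{equation}\label{jeq}
c(\hat R)=\frac{23\,j}{3\hat R^3},\qquad\frac{dj}{d\ln\rho}=\frac vz\Big(R_c^3z^{-3/2}-\frac{32}3j\Big),
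\end{equation}
with $j$ evaluated where $z=R_c^2/\hat R^2$. This determines $c$ at all radii and shows that it is analytic for $\Delta\ne0$. On the cone, $j=j_c=3R_c^3/32$, which gives $c=23/32$.

The system \eqref{sys}, \eqref{jeq} has decay rates $\lambda_1$, $\lambda_2$ and $\lambda_3=32/3$. None of them is a sum of two or more of these rates, with repetition allowed. This follows by comparing rational and irrational parts, since $32/3$ is not an integer multiple of $\lambda_1+\lambda_2=8$. Poincar\'e's theorem states that an analytic vector field near such a nonresonant sink is analytically conjugate to its linear part \cite{Arnold}.

We can therefore choose analytic coordinates $\eta_i$ in which $\eta_i\propto\rho^{-\lambda_i}$ along trajectories, and in which $z,v$ depend only on $\eta_1,\eta_2$. Normalize them so that $\Delta=\eta_1+\eta_2$ to first order. Linearizing \eqref{jeq} gives
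\begin{equation}
j-j_c=b_1\eta_1+b_2\eta_2+\eta_3+\dots,\qquad b_i=\frac{3R_c^2}{\lambda_3-\lambda_i}.
\end{equation}
Eliminating $\eta_1$ in favour of $\Delta$,
\begin{equation}
j=j_{\rm an}(\Delta)+(b_2-b_1)\,\eta_2+O\big(|\Delta\eta_2|+\eta_2^2+|\eta_3|\big).
\end{equation}
The function $j_{\rm an}$ is analytic and does not depend on the trajectory.

By \eqref{rate}, $\eta_1\ne0$ on both leaves. On each of them, $\eta_2$ is therefore a constant multiple of $|\eta_1|^{\lambda_2/\lambda_1}$, and $\eta_3$ is a constant multiple of $|\eta_1|^{\lambda_3/\lambda_1}$. We have $\lambda_2/\lambda_1=\nu$ and $\lambda_3/\lambda_1>4$, which gives \eqref{crit}. The expansion is a convergent series in these powers and can be differentiated term by term.

Since $b_2\ne b_1$, the amplitude $B_+$ is nonzero exactly when $\eta_2\ne0$ on the leaf in $U_2$. This is proved in Appendix~\ref{app:amp}, completing the proof of (b).\qed

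\section{Discussions and Outlook}\label{sec:disc}

The volume law for entropy holds because the RT surface stays close to the cutoff. The complexity measures the thin layer between the two, so it depends on the shape of the region already at leading order. Theorem~\ref{thm:law} shows that the same boundary value problem governs this layer in all three theories. The differing cutoff dependence observed in \cite{BKPR} is compatible with a universal dependence on the region.

The proof does not use the number of spatial dimensions, as long as there are at least two. It therefore also covers the linear dilaton throat of little string theory \cite{BF}, where $M$ and $K$ are constant. It is also insensitive to the choice of volume weight. We showed that $V_0$ is of higher order than $V_1$. Any positive radial weight that is Lipschitz in $s$, and is normalized at the cutoff with a uniformly bounded Lipschitz constant, gives the same leading result.

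The continuity of the isotropic transition is an effect of dimension. For an area weight $\rho^m\zeta^n$, the decay rates near the cone solve
\[
\lambda^2-(m+n+1)\lambda+2(m+n)=0 .
\]
They are real for the isotropic ball, where $m+n=7$. They are complex for the anisotropic cylinder of \cite{KR,FKK}, where $m+n=4$. The same distinction is familiar from topology changing transitions of probe branes \cite{MMT,KOY}.

There are some limitations. We have not treated action complexity. The results refer to a sharp radial cutoff, with the supergravity limit taken first. Like \cite{BF,KR,BKPR}, we apply the RT prescription below the scale of nonlocality, a regime whose field theory meaning was questioned in \cite{FKK}. The isotropic solution is Euclidean in origin, and we have used only its constant time metric. The constants in Theorem~\ref{thm:law}(a) are not optimized, and we have not shown that $B_-\ne0$.

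Two problems suggest themselves. One is to find the crossover at sizes of order $\Lambda$ for general shapes in the noncommutative theories. The other is to test the relation between complexity and entropy deficit in \eqref{main} with circuit complexity in free nonlocal models such as those of \cite{ST}.

\appendix

\section{Smooth trial functions and fields}\label{app:approx}

We construct the objects in \eqref{approx} by the standard approximation method for Lipschitz domains (see \cite{GR}). Let $w$ equal the Euclidean torsion function on each slice of $A$ at fixed $x_\perp$, and extend it by zero. Then $w\ge0$, both $w$ and $\nabla_\parallel w$ are in $L^2(\R^3)$, and
\[
\int w=\int|\nabla_\parallel w|^2=T_k .
\]
The field $\xi_*=-\nabla_\parallel w$ has divergence one in $A$ in the sense of distributions.

Cover $\overline A$ by finitely many charts, each either inside $A$ or meeting $A$ in the region below a Lipschitz graph. Split $w$ and $\xi_*$ with a subordinate partition of unity.

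Translate each boundary piece of $w$ slightly into $A$, mollify, and sum. This gives nonnegative $\varphi\in C_c^\infty(A)$ with $\varphi\to w$ and $\nabla_\parallel\varphi\to\nabla_\parallel w$ in $L^2$. The first inequality in \eqref{approx} follows.

Translate each boundary piece of $\xi_*$ slightly outwards, mollify, and sum. This gives smooth fields $\xi_1$ with no $x_\perp$ components, such that $\xi_1\to\xi_*$ and $\nabla\cdot\xi_1\to1$ in $L^2(A)$.

Let $e$ be a smooth compactly supported function equal to $\nabla\cdot\xi_1-1$ on $A$. Since $\partial A$ has zero volume, we can arrange that $e\to0$ in $L^2(\R^3)$. Subtract $\int_{-\infty}^{x_1}e\,dx_1'$ from the first component of $\xi_1$. The resulting field $\xi$ has divergence exactly one on $A$. As $A$ is bounded, it still tends to $\xi_*$ in $L^2(A)$. This gives the rest of \eqref{approx}.

\section{The critical amplitude does not vanish}\label{app:amp}

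Write $z=1+\alpha$ and $v=1+\beta$. Then \eqref{sys} becomes
\begin{equation}
\dot\alpha=2(\beta-\alpha),\qquad(1+\alpha)\dot\beta=-\alpha-6\beta-3\alpha\beta-9\beta^2-5\beta^3 .
\end{equation}
For a curve $\beta=g(\alpha)$, define
\begin{equation}
N[g]=-\alpha-6g-3\alpha g-9g^2-5g^3-2(1+\alpha)\,g'\,(g-\alpha).
\end{equation}
On the curve, $N[g]$ equals $1+\alpha$ times the rate of change of $\beta-g(\alpha)$ along the flow.

The set $\eta_2=0$ is an analytic invariant curve $\beta=g_1\alpha+g_2\alpha^2+g_3\alpha^3+\dots$, tangent to the slow direction. The first two orders of $N=0$ read $2g_1^2+4g_1+1=0$ and $(6g_1+2)g_2=-g_1-11g_1^2$. Therefore
\begin{equation}
g_1=-1+\frac1{\sqrt2},\qquad g_2=\frac{2-9\sqrt2}4 .
\end{equation}
For the parabola $P=g_1\alpha+g_2\alpha^2$ we have $N[P]=\alpha^3(N_3+N_4\alpha+N_5\alpha^2+N_6\alpha^3)$, where
\begin{align}
N_3&=g_2-24g_1g_2-5g_1^3-4g_2^2\in(-51,-50),&N_4&=-13g_2^2-15g_1^2g_2\in(-91,-90),\nonumber\\
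N_5&=-15g_1g_2^2\in(31,32),&N_6&=-5g_2^3\in(96,97).
\end{align}
Adding $g_3\alpha^3$ to $P$ changes the cubic coefficient of $N$ by $-8g_1g_3$. Hence $g_3=N_3/8g_1>0$. The curve $\eta_2=0$ thus lies strictly below the parabola for small negative $\alpha$.

The parabola vanishes at $\alpha_0=-g_1/g_2$, which lies in $(-1/9,0)$. The leaf in $U_2$ has $\beta>0$ and increasing $\alpha$, so it is above the parabola at $\alpha_0$. For $-1/9\le\alpha<0$,
\[
N_3+N_4\alpha+N_5\alpha^2+N_6\alpha^3<-50+\frac{91}9+\frac{32}{81}<0 ,
\]
so $N[P]>0$. The flow therefore crosses this part of the parabola only upwards, and the leaf stays above it for all $\alpha_0\le\alpha<0$. It cannot coincide with the curve $\eta_2=0$, and hence $B_+\ne0$.

\end{document}
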